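\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hank}{\operatorname{Hank}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\hx}{\hat{x}}

\begin{document}
\title{The Attainable Structured Backward Error\\ for Toeplitz Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Toeplitz system can be solved with a backward error of the order of the
machine epsilon $\eps$, but the perturbed matrix need not be Toeplitz. An
algorithm for which it can be taken to be Toeplitz is called {\em strongly
stable}. In this paper, the best Toeplitz backward error that can be
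guaranteed is determined: it is $\eps^{4/7}$, up to a polynomial in the order
$n$. By an error analysis carried out on the {\em generators} of the inverse,
systems are constructed for which no floating-point vector does better. Hence
no Toeplitz solver is strongly stable, whatever its cost or internal
precision, and this remains true for positive definite matrices. A randomized
modification of any stable solver is then shown to attain the exponent $4/7$,
using five solves in working precision and so $O(n^2)$ operations.
\end{abstract}

\section{Introduction}

Linear prediction, deconvolution and Pad\'e approximation all lead to systems
$Tx=b$ with a {\em Toeplitz} matrix $T=[t_{i-j}]$. Such a matrix is specified
by $2n-1$ numbers, typically samples of a signal or of its autocorrelation. If
rounding errors are to be attributed to uncertainty in these numbers, then the
computed vector must solve a nearby system which is again Toeplitz. An
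ordinary backward error analysis does not provide this.

Bunch~\cite{Bunch} called an algorithm {\em strongly stable} on a class of
matrices if its output solves a nearby system in the same class. For symmetric
matrices, stability implies strong stability~\cite{BDV}. For Toeplitz
matrices there are stable $O(n^2)$ methods~\cite{BBHS,CS}, as well as fast
methods based on pivoting~\cite{GKO,Gu} and on low-rank
compression~\cite{XXG}; see~\cite{Brent} for a survey of the stability notions
involved. None of them is known to be strongly stable. Higham and
Higham~\cite{HH} and Varah~\cite{Varah} showed how to evaluate the structured
backward error of a given vector. Varah found that it can be far larger than
the unstructured one, even for the correctly rounded solution. Related gaps
between structured and unstructured perturbations were established by
Rump~\cite{Rump03,Rump15}. These results concern particular vectors. They
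leave open whether some other algorithm, returning some other vector, could be
strongly stable. We know of no earlier lower bound that applies to all
algorithms, and of no matching upper bound.

Our approach has parallels in the analysis by Sweet and Brent~\cite{SB} of the
Gohberg-Kailath-Olshevsky algorithm. They followed an error through the
displacement {\em generators} rather than through the matrix, and found that
its size is governed by how far the product of the magnitudes of the
generators exceeds the magnitude of their product. They also proposed to
counter such growth by searching along a row as well as a column. We too work
with generators, those of $T^{-1}$, with a Toeplitz perturbation in
place of the rounding errors. A similar search decides which perturbation
to make.

It is shown that there are Toeplitz systems, of order $n=\eps^{-o(1)}$, for
which {\em every} floating-point vector has a Toeplitz backward error of at
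least $n^{-2}\eps^{4/7}$. Thus no strongly stable algorithm exists. For
symmetric positive definite systems we obtain the bound $n^{-2}\eps^{3/5}$. It
is also shown that a backward error of $n^{O(1)}\eps^{4/7}$ can be achieved
for every Toeplitz system in $O(n^2)$ operations, so the exponent $4/7$ is
exact. In other words, a Toeplitz backward error of $t$ digits requires, in
the worst case, a solution carrying about $7t/4$ digits.

In \S\ref{sec:prelim} we define the backward error and express the inverse in
terms of its generators. The lower bounds are proved in \S\ref{sec:lower}. The
modified solver is described and analysed in \S\ref{sec:upper}. The two bounds
are discussed in \S\ref{sec:disc}, and \S\ref{sec:concl} lists some questions
that remain.

{\em Notation.} Systems are real, of order $n\ge2$, with $T\ne0$ and $b\neq0$.
Indices start at $0$, and $J$ is the reversal matrix. A vector $x$ is
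identified with the polynomial $x(z)=\sum x_jz^j$, and $xy$ is the product of
polynomials. $\|\cdot\|$ denotes the Euclidean norm, the spectral norm, or the
$L^2$ norm for normalized measure on the unit circle, and $\|\cdot\|_\infty$
is the maximum modulus on that circle. $P_-$, $P$ and $P_+$ select from a
Fourier series the powers $z^j$ with $j<0$, with $0\le j<n$, and with $j\ge n$
respectively. $\Hank(h)$ is the Hankel matrix $[h_{i+j}]$, and
$e_\omega=(1,\omega,\ldots,\omega^{n-1})^T$, so that $e_\omega^Tx=x(\omega)$.

\section{Backward Error and Generators}
\label{sec:prelim}

We begin with the quantity to be bounded and the model of arithmetic. We then
give two lemmas, one for moving a residual into the matrix and one for
inverting a Toeplitz matrix.

\subsection{The structured backward error}

The {\em Toeplitz backward error} $\eta(x)$ of a vector $x$ is the least
$\eta$ for which
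\begin{equation}\label{eq:eta}
(T+E)x=b+f,\qquad E\mbox{ Toeplitz},\qquad
\|E\|\le\eta\|T\|,\qquad \|f\|\le\eta\|b\|
\end{equation}
can be satisfied. The choice $E=-T$, $f=-b$ shows that $\eta(x)\le1$. Since
$JT$ is Hankel, the corresponding problem for Hankel matrices is equivalent.

Let $\F$ be the set of binary floating-point numbers with $t$ digits and
unbounded exponent, and let $\eps=2^{-t}$. Rounding and each arithmetic
operation commit a relative error of at most $\eps$. We shall also use the
following property:
\begin{equation}\label{eq:ulp}
\parbox{0.8\textwidth}{the members of $\F$ of modulus at least $\lambda>0$ are
all integer multiples of one number which is not less than $\eps\lambda$.}
\end{equation}
An algorithm receives $T$ and $b$ with entries in $\F$ and returns
$\hx\in\F^n$. It is {\em strongly stable} if $\eta(\hx)\le n^C\eps$ for a
constant $C$. As usual, the factor multiplying $\eps$ is required to be
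polynomial in $n$; see \S\ref{sec:rel}.

\subsection{Structured matrices as multipliers}

A Toeplitz matrix $E=[E_{i-j}]$ acts by
\begin{equation}\label{eq:mult}
Ex=P(ex),\qquad e(z)=\sum_{|j|<n}E_jz^j,\qquad \|e\|_\infty\le2\sqrt n\,\|E\| .
\end{equation}
The inequality holds because every $E_j$ occurs in the first row or the first
column. Define
\[
\mu(x)=\min\{\|xy\| : y\in\mathbb{R}^n,\ \|y\|=1\}.
\]
The part played by this singular value is well known~\cite{Varah,Rump03}. We
need it in the following form.

\begin{lemma}\label{lem:absorb}
Let $x,v\in\mathbb{R}^n$ with $x\neq0$. There is a real Hankel matrix $E$ with
$Ex=v$ and $\|E\|\le\sqrt n\,\|v\|/\mu(x)$.
\end{lemma}
\begin{proof}
Since $y^T\Hank(h)x=h^T(xy)$, the map $h\mapsto\Hank(h)x$ is the transpose of
$y\mapsto xy$. Hence $\Hank(h)x=v$ has a solution with
$\|h\|\le\|v\|/\mu(x)$. Finally $\|\Hank(h)\|\le\sqrt n\,\|h\|$.
\end{proof}

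\subsection{The inverse in terms of its generators}

The inverse of a Toeplitz matrix has displacement rank at most two, and can be
recovered from two polynomials, its generators. The next lemma is a form of
the Gohberg-Semencul formula~\cite{GS,HR}. What matters for us is that $w$ is
not truncated on the right-hand side.

\begin{lemma}\label{lem:GS}
Let $p$ be a polynomial in $z$ with no zeros in $|z|\le1$, and let $q$ be a
polynomial in $1/z$ with no zeros in $1\le|z|\le\infty$, both of degree less
than $n$. Let $T_0$ be the Toeplitz matrix defined by $T_0x=P(x/(pq))$. Then
$T_0$ is nonsingular, and for every $w\in L^2$,
\begin{equation}\label{eq:GS}
T_0^{-1}Pw=pqw-p\,P_-(qw)-q\,P_+(pw).
\end{equation}
For every bounded function $W$ on the circle,
\begin{equation}\label{eq:weight}
\|W\,T_0^{-1}Pw\|\le\|Wp\|_\infty\|qw\|+\|Wq\|_\infty\|pw\| .
\end{equation}
\end{lemma}
\begin{proof}
Let $d$ be the right-hand side of (\ref{eq:GS}). The expression
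$d=p(I-P_-)(qw)-qP_+(pw)$ shows that $d$ contains no negative powers, and also
gives (\ref{eq:weight}). The expression $d=q(I-P_+)(pw)-pP_-(qw)$ shows that
$d$ contains no powers $z^j$ with $j\ge n$. Now
\[
d/(pq)=w-q^{-1}P_-(qw)-p^{-1}P_+(pw).
\]
Here $p^{-1}$ is a series in $z$ and $q^{-1}$ is a series in $1/z$, so $P$
annihilates the last two terms. Thus $T_0d=Pw$, and $T_0$ is onto.
\end{proof}

\section{Error Analysis of an Arbitrary Solver}
\label{sec:lower}

In this section we construct systems on which every solver has a large
Toeplitz backward error. The argument has three steps.
\begin{enumerate}
\item Choose generators $p$ and $q$ which are large at different frequencies,
and a system whose solution $x_0$ is very smooth.
\item Use Lemma~\ref{lem:GS} to show that the solution of every nearby
Toeplitz system is close to $x_0$, and has very small high-order differences
away from the ends.
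\item Observe that for a floating-point vector these differences must then be
zero, which is incompatible with the shape of $x_0$.
\end{enumerate}
Throughout the section $k\ge4$ is a fixed integer and $R$ is a large integer.
We put
\[
r=1/R,\quad n=R^3,\quad K=8k,\quad a=1-r,\quad c=1-r^2,\quad s=s(z)=1-z .
\]
We write $X\lesssim Y$ if $X/Y$ is bounded by a constant depending only on
$k$. A quantity is {\em negligible} if it is $O(r^N)$ for every $N$.

\subsection{The test systems}

Let
\begin{equation}\label{eq:pq}
p_0=\left(\frac{1-az}{1-cz}\right)^{k},\qquad
q_0=\frac{(1-c/z)^k}{(1-a/z)^{3k}},\qquad
\alpha=\left(\frac{r}{1-az}\right)^{K}.
\end{equation}
Let $p$ and $q$ be the sections of degree $n-1$ of the expansions of $p_0$ in
$z$ and of $q_0$ in $1/z$. The $j$th coefficients of $p_0$, $q_0$ and
$p_0\alpha$ are bounded by a polynomial in $j$ times $(1-r^2)^j$. Since
$nr^2=R$, their sums over $j\ge n$ are negligible. Also
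$|p_0|\gtrsim r^k$ for $|z|\le1$, and $|q_0|\gtrsim r^{2k}$ for $|z|\ge1$.
Hence $p$ and $q$ satisfy the hypotheses of Lemma~\ref{lem:GS}, and
$p^{\pm1},q^{\pm1}$ differ negligibly from $p_0^{\pm1},q_0^{\pm1}$ on the
circle. With $T_0$ as in that lemma, define
\[
x_0=P(p_0\alpha),\qquad b_0=T_0x_0,\qquad
\varphi_k(\tau)=\tau^{k-1}\exp(-\tau)/(k-1)!\,.
\]

\begin{lemma}\label{lem:test}
As $R\to\infty$ the following hold.
\begin{itemize}
\item[\rm(i)] $\|p\|_\infty\lesssim r^{-k}$, \
$\|q\|_\infty+\|pq\|_\infty\lesssim r^{-2k}$, \ $\|T_0\|\lesssim1$.
\item[\rm(ii)] $s^Kp$, $s^Kq$ and $s^Kpq$ are $O(1)$ on the circle.
\item[\rm(iii)] On the circle, each of $s^{2K}p$ and $s^{2K}q$ is within
$O(r^{10k})$ of a polynomial in $z$ of degree at most $2K$.
\item[\rm(iv)] $\|px_0\|+\|qx_0\|\lesssim r^{-2k}$, \
$\|s^Kx_0\|\lesssim r^{7k}$, \ $\|b_0\|\lesssim r^{2k}$.
\item[\rm(v)] $r^{k-2}(x_0)_j-\varphi_k(r^2j)\to0$, uniformly for
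$R^2\le j\le2R^2$.
\end{itemize}
\end{lemma}
\begin{proof}
We may replace $p$, $q$, $x_0$ by $p_0$, $q_0$, $p_0\alpha$. On the circle,
\[
|1-az|^2=|1-a/z|^2=r^2+a|s|^2,\qquad |1-cz|^2=|1-c/z|^2=r^4+c|s|^2 .
\]
Hence $|p_0|\le r^{-k}$, \ $|p_0q_0|=|1-az|^{-2k}$ and
$|q_0|\lesssim|1-az|^{-2k}$. Also $|s|\lesssim|1-az|$ and $|s|\lesssim|1-cz|$.
This gives (i) and (ii). Since $|\alpha|\le1$ and
$|s^K\alpha|\lesssim r^{K}$, it also gives the first two bounds in (iv).

For (iii), write $q_0=z^{2k}(z-c)^k/(z-a)^{3k}$, and expand
$s^{2K}=(r-(z-a))^{2K}$ by the binomial theorem. The terms divisible by
$(z-a)^{3k}$ contribute to $s^{2K}q_0$ a polynomial of degree at most $2K$.
The remaining terms are $O(r^{2K-3k})$, and they contribute
$O(r^{2K-6k})=O(r^{10k})$. For $p_0$, expand about $z=1/c$ in the same way.
The remainder is then $O(r^{4K-4k})$.

Next, $b_0$ differs negligibly from $P(\alpha/q_0)$. For $j\ge0$, the
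coefficient of $z^j$ in $\alpha/q_0$ is the integral of
$\alpha q_0^{-1}z^{-j-1}/(2\pi i)$ round the unit circle. The only pole
outside this circle is $1/a$, and the integrand is $O(z^{-2})$ at infinity. So,
apart from sign, we may integrate round $|z-1/a|=r/2$ instead. There
$|z|\ge1+r/2$, \ $|\alpha|\lesssim1$, \ $|1-a/z|\lesssim r$ and
$|1-c/z|\gtrsim r$, so that $|1/q_0|\lesssim r^{2k}$. The coefficient is
therefore $O(r^{2k+1}(1+r/2)^{-j})$, which completes (iv).

For (v), we have
\[
r^kp_0\alpha=\left(\frac{r^2}{1-cz}\right)^k
\left(\frac{r}{1-az}\right)^{K-k}.
\]
The coefficient of $z^l$ in the first factor is
$r^{2k}\binom{l+k-1}{k-1}c^l=r^2(\varphi_k(r^2l)+o(1))$, uniformly for
$0\le l\le2R^2$. The second factor generates a probability distribution with
mean $O(R)$, which has mass $1-o(1)$ on $[0,R^{3/2}]$. As $\varphi_k$ is
bounded and uniformly continuous, (v) follows.
\end{proof}

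\subsection{Effect of a Toeplitz perturbation}

The next lemma contains the error analysis proper. We first bound the
perturbed solution after multiplication by each generator, and then deduce
bounds for the solution itself.

\begin{lemma}\label{lem:pert}
Let $(T_0+E)x=b_0+f$, where $E$ is Toeplitz, $\|E\|\lesssim r^{4k+5}$ and
$\|f\|\lesssim r^{6k+5}$. Then for large $R$,
\[
\|x-x_0\|\lesssim r^3,\qquad
|(s^{2K}x)_j|\lesssim r^{6k+3}\quad(2K\le j<n).
\]
\end{lemma}
\begin{proof}
Let $e$ be as in (\ref{eq:mult}), so that $\|e\|_\infty\lesssim r^{4k+3}$. Put
$w=f-ex$ and $d=x-x_0$. Then $d=T_0^{-1}Pw$. Define
\[
N=\|px\|+\|qx\|,\qquad M=\|pw\|+\|qw\| .
\]
By Lemma~\ref{lem:test}(i),
\[
M\lesssim r^{-2k}\|f\|+\|e\|_\infty N\lesssim r^{4k+5}+r^{4k+3}N .
\]
By Lemma~\ref{lem:test}(iv), and (\ref{eq:weight}) with $W=p$ and $W=q$,
\[
N\lesssim r^{-2k}+r^{-4k}M\lesssim r^{-2k}+r^3N .
\]
For large $R$ the last term can be moved to the left. Hence
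$N\lesssim r^{-2k}$ and $M\lesssim r^{2k+3}$.

Taking $W=1$ in (\ref{eq:weight}) gives $\|d\|\lesssim r^{-2k}M\lesssim r^3$.
Taking $W=s^K$ and using Lemma~\ref{lem:test}(ii) gives
$\|s^Kd\|\lesssim M$. Thus $\|s^Kx\|\lesssim r^{2k+3}$, and so
\begin{equation}\label{eq:high}
\|s^Kw\|\lesssim\|f\|+\|e\|_\infty\|s^Kx\|\lesssim r^{6k+5}.
\end{equation}
Now multiply (\ref{eq:GS}) by $s^{2K}$:
\[
s^{2K}d=(s^Kpq)(s^Kw)-(s^{2K}p)\,P_-(qw)-(s^{2K}q)\,P_+(pw).
\]
The first term has norm $O(r^{6k+5})$ by (\ref{eq:high}). In the other two,
replace $s^{2K}p$ and $s^{2K}q$ by the polynomials of
Lemma~\ref{lem:test}(iii), at a cost of $O(r^{10k}M)$. The resulting terms
contain only powers $z^j$ with $j<2K$ and with $j\ge n$ respectively. Since
$\|s^{2K}x_0\|\lesssim r^{7k}$, the second bound follows.
\end{proof}

\subsection{Main result}

We can now bound the backward error of all floating-point vectors at once.

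\begin{theorem}\label{th:lower}
Let $k\ge4$. For all sufficiently small $\eps$ there is a nonsingular Toeplitz
system of order $n\le\eps^{-1/k}$, with entries in $\F$ and condition number
$O(\eps^{-3/7})$, such that
\[
\eta(x)\ge n^{-2}\eps^{4/7}\qquad\mbox{for every } x\in\F^n .
\]
\end{theorem}
\begin{proof}
Take $R=\lceil\eps^{-1/(7k)}\rceil$. Then $r^{7k}\le\eps\lesssim r^{7k}$, and
$n\le\eps^{-1/k}$ for small $\eps$. Let $T$ and $b$ be obtained by rounding
$T_0$ and $b_0$. The matrix $T-T_0$ is Toeplitz, with norm
$O(\sqrt n\,\eps)\lesssim r^{4k+5}$. By (\ref{eq:weight}),
$\|T_0^{-1}\|\lesssim r^{-3k}$. So $T$ is nonsingular, with the stated
condition number.

For large $R$ we have $r^{4k+5}\ge n^{-2}\eps^{4/7}$. If the theorem were
false, there would therefore be a sequence $\eps\to0$ and vectors $x\in\F^n$
with $\eta(x)\le r^{4k+5}$. On adding the roundings of the data to the
perturbations in (\ref{eq:eta}), we see that these vectors satisfy the
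hypotheses of Lemma~\ref{lem:pert}. By that lemma and
Lemma~\ref{lem:test}(v),
\begin{equation}\label{eq:shape}
r^{k-2}x_j-\varphi_k(r^2j)\to0\qquad\mbox{uniformly for } R^2\le j\le2R^2 .
\end{equation}
In particular $x_j\gtrsim r^{2-k}$ in this range. By (\ref{eq:ulp}), these
$x_j$ are integer multiples of a number
$\lambda\gtrsim\eps r^{2-k}\ge r^{6k+2}$.

The polynomial $s^{2K}$ has integer coefficients, so $(s^{2K}x)_j$ is also a
multiple of $\lambda$ for $R^2+2K\le j\le2R^2$. By Lemma~\ref{lem:pert} it is
$O(r^{6k+3})$, and hence it is zero when $R$ is large. Thus, for
$R^2\le j\le2R^2$, the entry $x_j$ is a polynomial in $j$ of degree less than
$2K$. Passing to the limit in (\ref{eq:shape}), we find that every divided
difference of $\varphi_k$ on $2K+1$ distinct points of $[1,2]$ vanishes. This
is impossible, because $\varphi_k$ is not a polynomial on $[1,2]$.
\end{proof}

\begin{corollary}\label{cor:none}
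Let $\theta>4/7$ and let $C$ be a constant. No algorithm, deterministic or
randomized, achieves $\eta(\hx)\le n^C\eps^\theta$ with positive probability
for all Toeplitz systems and all $\eps$. In particular, no algorithm is
strongly stable for Toeplitz or Hankel matrices.
\end{corollary}
\begin{proof}
We may take $C\ge0$. Theorem~\ref{th:lower} would give
$\eps^{4/7-\theta}\le n^{C+2}\le\eps^{-(C+2)/k}$ for all small $\eps$. This
fails if $k>(C+2)/(\theta-4/7)$.
\end{proof}

A simpler choice of generators shows that positive definiteness does not
restore strong stability.

\begin{theorem}\label{th:spd}
Let $k\ge4$. For all sufficiently small $\eps$ there is a symmetric positive
definite Toeplitz system of order $n\le\eps^{-1/k}$, with entries in $\F$,
such that $\eta(x)\ge n^{-2}\eps^{3/5}$ for every $x\in\F^n$.
\end{theorem}
\begin{proof}
In (\ref{eq:pq}) take $p_0=(1-az)^{-k}$ and $q_0=(1-a/z)^{-k}$, and let
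$R=\lceil\eps^{-1/(5k)}\rceil$. Now $1/(pq)=|p|^{-2}\gtrsim r^{2k}$ on the
circle. So $T_0$ is symmetric positive definite, and so is its rounding $T$.

The proof of Lemma~\ref{lem:test} goes through with three changes. In (i) we
have $\|q\|_\infty\lesssim r^{-k}$. In (iv) we have $\|b_0\|\lesssim r^k$.
Since $r^kp_0\alpha=(r/(1-az))^{K+k}$, part (v) becomes
$r^{k-1}(x_0)_j-\varphi_{K+k}(rj)\to0$, uniformly for $R\le j\le2R$.

Suppose that $\eta(x)\le r^{3k+5}$. Including the rounding of the data, we
have $\|e\|_\infty\lesssim r^{3k+3}$ and $\|f\|\lesssim r^{4k+5}$. The two
inequalities in the proof of Lemma~\ref{lem:pert} become
\[
M\lesssim r^{3k+5}+r^{3k+3}N,\qquad N\lesssim r^{-2k}+r^{-2k}M .
\]
They give $N\lesssim r^{-2k}$ and $M\lesssim r^{k+3}$. As before, it follows
that $\|x-x_0\|\lesssim r^3$, that $\|s^Kw\|\lesssim r^{4k+5}$, and that
$|(s^{2K}x)_j|\lesssim r^{4k+5}$ for $2K\le j<n$. If $x\in\F^n$, then its
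entries with $R\le j\le2R$ are multiples of a number
$\lambda\gtrsim\eps r^{1-k}\ge r^{4k+1}$. The contradiction of
Theorem~\ref{th:lower} results.
\end{proof}

\section{A Modified Solver and its Error Analysis}
\label{sec:upper}

By Lemma~\ref{lem:absorb}, a residual of the size of the rounding errors is
harmless if $\mu(\hx)$ is large enough. It is also harmless if $\|b\|$ is
large enough relative to $\|\hx\|$. We now show how to move to a nearby system
for which one of these conditions holds.

It is convenient to work with the Hankel system $JTx=Jb$, which we rename
$Hx=b$. We scale it by a power of two so that the largest entry of $H$ has
modulus in $[1/2,1]$. In this section $X\preceq Y$ means that $X\le n^CY$ for
some constant $C$, which does not depend on $n$, $\eps$ or the data.

\subsection{The algorithm}

We assume that a {\em stable solver} is available. By this we mean a method
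which, given a nonsingular Hankel matrix $A$ and a vector $v$, computes $\tx$
with
\begin{equation}\label{eq:solver}
\|v-A\tx\|\preceq\eps\,(\|A\|\|\tx\|+\|v\|).
\end{equation}
We apply it only to matrices of condition number $\preceq\eps^{-4/7}$.
Householder QR satisfies (\ref{eq:solver}) \cite[Theorem~19.5]{ASNA}. So does
the Toeplitz solver of Chandrasekaran and Sayed~\cite{CS}, which takes
$O(n^2)$ operations. A complex right-hand side is treated as two real ones.
Random numbers and roots of unity are used after rounding to working accuracy.

\medskip\noindent{\bf Algorithm 4.1 (Modified solver)}
\begin{enumerate}
\item Let $\delta$ be a power of two within a factor 2 of $\eps^{4/7}$. Draw
$h\in\mathbb{R}^{2n-1}$ with independent standard normal entries, and compute
$A=H+\delta\Hank(h)$.
\item Solve $Ax=b$, obtaining $\tx$. Among the points with $\omega^n=1$, find
the one at which $|\tx(\omega)|$ is largest.
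\item Solve $Ag=e_\omega$, obtaining $\tg$. Among the points with $\nu^n=-1$,
find the one at which $|\tg(\nu)|$ is largest.
\item Solve $Ag'=e_\nu$, obtaining $\tg'$.
\item Compute $\beta=\delta\|\tx\|$ and $\beta'=\delta\beta\|\tg\|$. Draw
$\xi,\xi'\in\mathbb{C}$ with independent real and imaginary parts, uniform on
$[-1,1]$. Return the computed value $\hx$ of
\[
x^*=\tx+\beta\re(\xi\tg)+\beta'\re(\xi'\tg'),
\]
where real parts are taken entry by entry.
\end{enumerate}

The numbers $g(\nu)=e_\omega^TA^{-1}e_\nu$, with $\omega^n=1$ and $\nu^n=-1$,
are the entries of a Cauchy-type transform of $A^{-1}$, of the kind used
in~\cite{GKO,SB}. Step~2 selects a row of this matrix, and step~3 selects a
column by searching along that row. The work consists of five real solves, two
Fourier transforms and $O(n)$ other operations.

\subsection{Preliminary results}

The first lemma shows that step~1 removes extreme ill-conditioning. Perturbing
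at random before solving is a standard device for unstructured
matrices~\cite{SST,CDDR}. With only $2n-1$ random numbers available, we use
the symmetry of $A$ and second derivatives of its determinant.

\begin{lemma}\label{lem:reg}
With probability at least $1-1/(3n)$, the matrix $G=(H+\delta\Hank(h))^{-1}$
exists and satisfies $\|G\|\preceq1/\delta$.
\end{lemma}
\begin{proof}
The polynomial $D(h)=\det(H+\delta\Hank(h))$ contains the term
$\pm\delta^nh_{n-1}^n$, so it is nonzero almost surely. Fix a real unit vector
$v$ and let $B=\Hank(v)$. If $\tau_i$ are the zeros of
$\tau\mapsto D(h+\tau v)$, of which there are at most $n$, then the second
logarithmic derivative at $\tau=0$ gives
\[
\delta^2\tr(GBGB)=\sum_i\tau_i^{-2}.
\]
Condition on the part of $h$ orthogonal to $v$. The component along $v$ has
density less than $1/2$, so $\min|\tau_i|<\theta$ with probability at most
$n\theta$. Otherwise $\delta^2|\tr(GBGB)|\le n/\theta^2$.

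Apply this with $\theta=1/(6n^4)$ to the coordinate vectors, and to the
normalized sums of pairs of them. There are at most $2n^2$ such vectors. Let
$B_i$ be the Hankel matrix of the $i$th coordinate vector. By polarization,
with the stated probability, $|\tr(GB_iGB_j)|\preceq\delta^{-2}$ for all $i$
and $j$. Now $e_\omega e_\omega^T=\sum_i\omega^iB_i$ and $G$ is symmetric, so
for $|\omega|=|\nu|=1$,
\[
|e_\omega^TGe_\nu|^2=|\tr(Ge_\omega e_\omega^TGe_\nu e_\nu^T)|
\preceq\delta^{-2}.
\]
The mean of the left-hand side over $\omega$ and $\nu$ is the square of the
Frobenius norm of $G$.
\end{proof}

The second lemma is the main step. The polynomials $U$ and $V$ in its proof
form a generator pair for $A^{-1}$, and the constancy of the determinant $D$
is classical~\cite{HR}. We deduce that a large entry of the transformed inverse
forces the generators to be jointly large at all frequencies, in a weighted
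sense.

\begin{lemma}\label{lem:gen}
Let $A$ be a nonsingular Hankel matrix, let $|\omega|=|\nu|=1$, and let
$g=A^{-1}e_\omega$ and $g'=A^{-1}e_\nu$. Then for every polynomial $y$ of
degree less than $n$,
\[
|\omega-\nu|\,|g(\nu)|\,\|y\|^2\le16\sqrt n\,\|A\|\,\|gy\|\,\|g'y\| .
\]
\end{lemma}
\begin{proof}
Write $A=[A_{i+j}]$ and $m(z)=\sum_{j=0}^{2n-2}A_jz^{-j-1}$. As in
(\ref{eq:mult}), $\|m\|_\infty\le2\sqrt n\|A\|$. For a polynomial $u$, let
$u^\sharp$ be the polynomial part of $mu$. The equation $Ag=e_\omega$ says
that
\[
mg=g^\sharp+\sum_{i=0}^{n-1}\omega^iz^{-i-1}+O(z^{-n-1})\qquad(z\to\infty).
\]
Put $U=(z-\omega)g$ and $V=(z-\nu)g'$. On multiplication by $z-\omega$ the sum
telescopes, and we obtain
\begin{equation}\label{eq:gap}
mU=U^\sharp+O(z^{-n}),\qquad U^\sharp=(z-\omega)g^\sharp+1 .
\end{equation}
Similarly $mV=V^\sharp+O(z^{-n})$. Since $U$ and $V$ have degree at most $n$,
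the polynomial
\[
D=UV^\sharp-VU^\sharp=V(mU-U^\sharp)-U(mV-V^\sharp)
\]
is bounded at infinity, and so is constant. Evaluating it at $z=\omega$ gives
$D=-V(\omega)=(\nu-\omega)g'(\omega)$. By the symmetry of $A$,
$g'(\omega)=g(\nu)$.

Because $y$ has degree less than $n$, (\ref{eq:gap}) shows that $yU^\sharp$ is
the polynomial part of $m\,yU$. Hence
$\|yU^\sharp\|\le\|m\|_\infty\|yU\|$, and likewise for $V$. Take $L^1$ norms
on the circle in
\[
Dy^2=(yU)(yV^\sharp)-(yV)(yU^\sharp).
\]
The Cauchy-Schwarz inequality gives
$|D|\|y\|^2\le2\|m\|_\infty\|yU\|\|yV\|$. Finally $\|yU\|\le2\|gy\|$ and
$\|yV\|\le2\|g'y\|$.
\end{proof}

The third lemma shows that there is little cancellation in step~5.

\begin{lemma}\label{lem:cancel}
With probability at least $1-1/(3n)$ over $\xi$ and $\xi'$,
\[
|\tx(\zeta)|+\beta|\tg(\zeta)|+\beta'|\tg'(\zeta)|\preceq|x^*(\zeta)|
\qquad\mbox{whenever }\zeta^{2n}=1 .
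\]
\end{lemma}
\begin{proof}
For fixed $\zeta$ we have $x^*(\zeta)=\tx(\zeta)+\sum_{i=1}^4\xi_ic_i$, where
the $\xi_i$ are independent and uniform on $[-1,1]$. The $c_i$ are, up to
sign, the values at $\zeta$ of the entrywise real and imaginary parts of
$\beta\tg$ and $\beta'\tg'$. Let $c^*=\max|c_i|$. Conditioning on the other
three variables shows that $|x^*(\zeta)|<\theta c^*$ with probability at most
$\theta$. Otherwise the left-hand side is at most
\[
|\tx(\zeta)|+4c^*\le|x^*(\zeta)|+8c^*\le(1+8/\theta)|x^*(\zeta)| .
\]
Take $\theta=1/(6n^2)$ and sum the probabilities over the $2n$ points.
\end{proof}

\subsection{Main result}

Combining the three lemmas with Lemma~\ref{lem:absorb}, we obtain a bound
which matches Theorem~\ref{th:lower}.

\begin{theorem}\label{th:upper}
There is a constant $C$, depending only on the stable solver, such that for
every Toeplitz system with entries in $\F$, Algorithm~4.1 returns
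$\hx\in\F^n$ satisfying
\[
\eta(\hx)\le n^C\eps^{4/7}
\]
with probability at least $1-1/n$.
\end{theorem}
\begin{proof}
Since $\eta\le1$ for any returned vector, we may assume that
$\eps\le n^{-C_0}$, for a constant $C_0$ as large as we please. Thus a
quantity which is $\preceq\eps/\delta$ may be taken to be smaller than any
fixed negative power of $n$. We assume that the conclusions of
Lemmas~\ref{lem:reg} and~\ref{lem:cancel} hold, and that $\|h\|^2\le6n^2$. By
Markov's inequality the last condition fails with probability at most
$1/(3n)$. From now on $A$ denotes the computed matrix. It is Hankel, and
differs from the exact one by $\preceq\eps$. Therefore
\[
\|A-H\|\preceq\delta,\qquad\|A\|\preceq1,\qquad\|A^{-1}\|\preceq1/\delta .
\]

{\em Size of the computed quantities.} Let $x$, $g$, $g'$ be the exact
solutions in steps 2 to~4. By (\ref{eq:solver}), the computed ones have
relative errors $\preceq\eps/\delta$. Hence
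\begin{equation}\label{eq:sizes}
\|\tg\|+\|\tg'\|\preceq1/\delta,\qquad\beta'\preceq\beta,\qquad
\|x^*\|\preceq\|\tx\|,\qquad\|\hx-x^*\|\preceq\eps\|\tx\| .
\end{equation}
The mean square of a polynomial of degree less than $n$, over the solutions of
$\zeta^n=1$ or of $\zeta^n=-1$, is the square of its norm. Allowing for the
errors in the solves and the transforms, we have
\begin{equation}\label{eq:peaks}
|x(\omega)|,\ |\tx(\omega)|\ge\tfrac12\|\tx\|,\qquad
|g(\nu)|,\ |\tg(\nu)|\ge\tfrac12\|\tg\| .
\end{equation}
Since $x(\omega)=g^Tb$, it follows that
\begin{equation}\label{eq:gbig}
\|\tx\|\preceq\|\tg\|\,\|b\| .
\end{equation}

{\em The corrections in step 5 amount to a Hankel perturbation.} Define the
real Hankel matrix
\[
E_1=\re\left(\frac{\beta\xi}{x^*(\omega)}\,e_\omega e_\omega^T
+\frac{\beta'\xi'}{x^*(\nu)}\,e_\nu e_\nu^T\right).
\]
By Lemma~\ref{lem:cancel} and (\ref{eq:peaks}),
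$\|\tx\|\preceq|x^*(\omega)|$ and $\beta\|\tg\|\preceq|x^*(\nu)|$. The choice
of $\beta$ and $\beta'$ then gives $\|E_1\|\preceq\delta$. As $x^*$ is real,
$E_1x^*=\beta\re(\xi e_\omega)+\beta'\re(\xi'e_\nu)$. Using (\ref{eq:solver})
for each solve, together with (\ref{eq:sizes}), we obtain
\begin{equation}\label{eq:res}
(A-E_1)\hx=b+v,\qquad\|v\|\preceq\eps\|\tx\| .
\end{equation}

{\em A lower bound for $\mu(\hx)$.} Let $y$ be a real unit vector. Products of
two polynomials of degree less than $n$ have norms equal to their root mean
squares over $\zeta^{2n}=1$. So Lemma~\ref{lem:cancel} gives
$\beta\|\tg y\|+\beta'\|\tg'y\|\preceq\|x^*y\|$. Replacing $\tg$, $\tg'$ and
$x^*$ by $g$, $g'$ and $\hx$ changes the two sides by
$\preceq(\eps/\delta)\|\tx\|$, and $\eps/\delta\preceq\delta^{3/4}$. Hence
\[
\beta\|gy\|+\beta'\|g'y\|\preceq\|\hx y\|+\delta^{3/4}\|\tx\| .
\]
The left-hand side is at least $2(\beta\beta'\|gy\|\|g'y\|)^{1/2}$. Since
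$|\omega-\nu|\ge2/n$, Lemma~\ref{lem:gen} and (\ref{eq:peaks}) give
$\|\tg\|\preceq\|gy\|\|g'y\|$. Also $(\beta\beta'\|\tg\|)^{1/2}$ equals
$\delta^{3/2}\|\tx\|\|\tg\|$, up to rounding. Minimizing over $y$ and using
(\ref{eq:gbig}), we find a constant $C_1$ such that
\begin{equation}\label{eq:trade}
\mu(\hx)+\delta^{3/4}\|\tx\|\ \ge\ n^{-C_1}\delta^{3/2}\,\|\tx\|^2/\|b\| .
\end{equation}

{\em Removal of the residual.} Suppose first that
$\|b\|\ge\frac12n^{-C_1}\delta^{3/4}\|\tx\|$. Then (\ref{eq:res}) gives
$\|v\|\preceq\eps\delta^{-3/4}\|b\|\preceq\delta\|b\|$, and we take $f=v$. In
the contrary case (\ref{eq:trade}) gives $\mu(\hx)\ge\delta^{3/4}\|\tx\|$. By
Lemma~\ref{lem:absorb} there is then a real Hankel matrix $E_2$ with
$E_2\hx=v$ and $\|E_2\|\preceq\eps\delta^{-3/4}\preceq\delta$, so that
$(A-E_1-E_2)\hx=b$. As $\|H\|\ge1/2$, in both cases $\eta(\hx)\preceq\delta$.
\end{proof}

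\begin{corollary}
The largest $\theta$ for which there is a constant $C$ such that, for every
$\eps$, every Toeplitz system with entries in $\F$ admits a vector $x\in\F^n$
with $\eta(x)\le n^C\eps^\theta$, is $\theta=4/7$.
\end{corollary}
\begin{proof}
Theorem~\ref{th:upper} shows that $4/7$ is admissible. The proof of
Corollary~\ref{cor:none} excludes any larger value.
\end{proof}

\section{Discussion of the Bounds}
\label{sec:disc}

We first indicate where the exponent comes from, and then compare the results
with conventional stability statements.

\subsection{The role of generator growth}

Let $\sigma=\|b\|/\|x\|$, and ignore powers of $n$. A perturbation of relative
size $\delta$ in $b$ absorbs a residual of size $\delta\sigma\|x\|$. Step~1
alone ensures that $\sigma\ge\delta$, which yields only $\eta=\eps^{1/2}$. The
improvement comes from (\ref{eq:trade}). When $\sigma$ is small the inverse
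has a large entry, and by Lemma~\ref{lem:gen} two corrections raise
$\mu(x)/\|x\|$ to $\delta^{3/2}/\sigma$. The worst case is
$\sigma=\delta^{3/4}$, where either mechanism absorbs a residual of size
$\delta^{7/4}\|x\|$.

The systems of Theorem~\ref{th:lower} realize this balance, with
$\delta\approx r^{4k}$ and $\sigma\approx r^{3k}$. Their generators peak at
different frequencies, and
\[
\frac{\|p\|_\infty\|q\|_\infty}{\|pq\|_\infty}\approx r^{-k}.
\]
This ratio is the counterpart, for the inverse, of the generator growth factor
of~\cite{SB}. For the positive definite systems of Theorem~\ref{th:spd} it
equals one, and the bound obtained is weaker.

\subsection{Relation to conventional stability}
\label{sec:rel}

Some restriction on the dependence on $n$ is needed for the question to have
content. The Mahler measure is multiplicative, and for a polynomial of degree
less than $n$ it lies between $2^{-n}$ times the norm and the norm itself.
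Hence $\mu(x)\ge4^{-n}\|x\|$, and by Lemma~\ref{lem:absorb} every stable
solver has $\eta(\hx)\le n^{O(1)}4^n\eps$. Corollary~\ref{cor:none} says that
the exponential factor cannot be replaced by a polynomial, however the solver
is designed.

The obstruction is also specific to keeping the structure exactly. A residual
can always be removed by a perturbation of rank one, whose displacement rank
is at most two. So a stable solver is exact for a nearby Toeplitz-{\em type}
matrix of displacement rank at most four. On the other hand, it does not help
to allow the sum of a small Toeplitz and a small Hankel perturbation. A Hankel
matrix acts as in (\ref{eq:mult}) with $x(1/z)$ in place of $x(z)$. For real
$x$ these have the same modulus on the circle, so the proof of
Lemma~\ref{lem:pert} is unchanged.

\section{Conclusions}
\label{sec:concl}

The Toeplitz backward error that can be guaranteed in precision $\eps$ has
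been found to be $\eps^{4/7}$, up to a polynomial in $n$. The lower bound
depends only on the format of the answer, so it rules out strong stability for
every Toeplitz solver. The upper bound is attained at a constant multiple of
the cost of one stable solve.

Both results concern exponents. The constants in \S\ref{sec:lower} grow with
$k$, no attempt has been made to reduce the power of $n$ in
Theorem~\ref{th:upper}, and we make no claim about particular formats such as
IEEE double precision. For positive definite systems our bounds place the
exponent between $4/7$ and $3/5$ when $E$ may be any Toeplitz matrix. We have
not determined it when $E$ must also be symmetric. It is also not known
whether the exponent $4/7$ can be attained in $O(n^2)$ operations without
randomization.

\end{document}
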